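\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{An elementary proof of the generalized Fernique theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the generalized Fernique theorem of
Friz and Oberhauser, with the sharp exponent and an explicit bound on the
integral. Once squared and exponentiated, the hypothesis of the theorem is an
inequality between two functions which survives Gaussian averaging along a
line. This one-dimensional fact, of Pr\'ekopa--Leindler type, comes down to
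comparing the lengths of three intervals. Averaging along each basis vector
in turn then gives the conclusion. The argument needs no isoperimetric,
transportation or concentration inequality, and nothing is differentiated.
\end{abstract}

\section{The Generalized Fernique Theorem}

Throughout, $\mu$ is a centered Gaussian measure on a real separable Banach
space $(E,|\cdot|)$ and $H$ is its Cameron--Martin space. We put
\[
\sigma^{2}=\sup_{|\xi|_{E^{\ast}}=1}\int\langle\xi,x\rangle^{2}\,\mathrm{d}\mu(x),
\]
so that $|h|\le\sigma|h|_{H}$ on $H$, and we leave aside the trivial case
$\sigma=0$. In its sharp form, Fernique's theorem says that
$\exp(\eta|x|^{2})$ is integrable exactly when $\eta<1/(2\sigma^{2})$. Friz
and Oberhauser \cite{FO} extended the integrability to functionals which grow
at most linearly under shifts from $H$ (Theorem \ref{ThFernique} below). They
deduced it from Borell's isoperimetric inequality \cite{Borell}.

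We shall quote only two basic facts. Let $(e_{i})$ be an orthonormal basis of
$H$ and let $(g_{i})$ be independent standard normal variables.

\begin{itemize}
\item[(a)] The series $X=\sum_{i}g_{i}e_{i}$ converges a.s.\ in $E$ and has
law $\mu$ \cite[Theorem 3.5.1]{Bogachev}.

\item[(b)] If $Z$ is a bounded measurable function of $(g_{i})$, then
$\mathbb{E}[Z\mid g_{n+1},g_{n+2},\dots]\to\mathbb{E}Z$ a.s. This is backward
martingale convergence together with Kolmogorov's zero-one law.
\end{itemize}

Fix $\alpha,\beta>0$ with $\alpha+\beta=1$. Write $\varphi$ for the standard
normal density and $\lambda$ for Lebesgue measure on $\mathbb{R}$.

\begin{lemma}
\label{LemLine}Let $u,v:\mathbb{R}\to[0,\infty)$ be bounded Borel functions
and let $K>0$. If $u(s)^{\alpha}v(t)^{\beta}\le Ke^{\alpha\beta(s-t)^{2}/2}$
for all $s,t$, then $(\int u\varphi)^{\alpha}(\int v\varphi)^{\beta}\le K$.
\end{lemma}

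\begin{proof}
We may assume that neither function vanishes identically and, after rescaling
$u$, $v$ and $K$, that $p=u\varphi$ and $q=v\varphi$ both have supremum $1$.
Since $\alpha s^{2}+\beta t^{2}=(\alpha s+\beta t)^{2}+\alpha\beta(s-t)^{2}$,
the hypothesis reads
\[
p(s)^{\alpha}q(t)^{\beta}\le K\varphi(\alpha s+\beta t).
\]
For $0<r<1$ the sets $S=\{p>r\}$ and $T=\{q>r\}$ are non-empty, and
$\alpha S+\beta T$ lies in $\{K\varphi>r\}$, which is an interval. Hence
\[
\alpha\lambda(S)+\beta\lambda(T)\le\alpha\diam S+\beta\diam T
=\diam(\alpha S+\beta T)\le\lambda\{K\varphi>r\}.
\]
Integration over $r\in(0,1)$ gives $\alpha\int p+\beta\int q\le K$, and the
left side is at least $(\int p)^{\alpha}(\int q)^{\beta}$ by the
arithmetic-geometric mean inequality.
\end{proof}

Repeating the lemma along $e_{1},e_{2},\dots$ gives the same statement on $E$.

\begin{theorem}
\label{ThPair}Let $U,V:E\to[0,\infty)$ be bounded Borel functions such that
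\begin{equation}
U(x)^{\alpha}\,V(x-h)^{\beta}\le e^{\alpha\beta|h|_{H}^{2}/2}
\label{EqPair}
\end{equation}
for all $x\in E$ and $h\in H$. Then
$(\int U\,\mathrm{d}\mu)^{\alpha}(\int V\,\mathrm{d}\mu)^{\beta}\le1$.
\end{theorem}

\begin{proof}
Set $U_{0}=U$ and $U_{n}(x)=\int U_{n-1}(x+se_{n})\varphi(s)\,\mathrm{d}s$,
and define $V_{n}$ in the same way. We show by induction that $U_{n},V_{n}$
satisfy (\ref{EqPair}) for all $x\in E$ and all $h\perp e_{1},\dots,e_{n}$.
The case $n=0$ is the hypothesis. For $n\ge1$ and such $x,h$, apply the case
$n-1$ to the point $x+se_{n}$ and the shift $h+(s-t)e_{n}$:
\[
U_{n-1}(x+se_{n})^{\alpha}\,V_{n-1}(x-h+te_{n})^{\beta}
\le e^{\alpha\beta|h|_{H}^{2}/2}\,e^{\alpha\beta(s-t)^{2}/2}.
\]
Lemma \ref{LemLine} with $K=e^{\alpha\beta|h|_{H}^{2}/2}$ completes the
induction.

Now take $h=0$ and $x=\sum_{i>n}g_{i}e_{i}$. By independence and Fubini's
theorem, the inequality $U_{n}(x)^{\alpha}V_{n}(x)^{\beta}\le1$ becomes
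\[
\mathbb{E}[U(X)\mid g_{n+1},g_{n+2},\dots]^{\alpha}\;
\mathbb{E}[V(X)\mid g_{n+1},g_{n+2},\dots]^{\beta}\le1\quad\text{a.s.}
\]
Let $n\to\infty$ and use (a) and (b). If $H$ has finite dimension, stop at
$n=\dim H$ instead.
\end{proof}

The next statement is \cite[Theorem 2]{FO} with the bound (\ref{EqBound})
added. Its hypothesis turns out to be an instance of (\ref{EqPair}).

\begin{theorem}[Generalized Fernique]
\label{ThFernique}Let $f:E\to[-\infty,\infty]$ be measurable, let $N$ be a
null set and let $c>0$. Suppose that every $x\notin N$ satisfies
$|f(x)|<\infty$ and
\begin{equation}
|f(x)|\le c\left(|f(x-h)|+\sigma|h|_{H}\right)\quad\text{for all }h\in H.
\label{EqShift}
\end{equation}
Then $\int\exp(\eta f^{2})\,\mathrm{d}\mu<\infty$ for every
$\eta<1/(2c^{2}\sigma^{2})$. In fact, for every $\beta\in(0,1)$,
\begin{equation}
\int\exp\left(\frac{\beta^{2}f^{2}}{2c^{2}\sigma^{2}}\right)\mathrm{d}\mu
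\le\left(\int\exp\left(-\frac{\beta f^{2}}{2\sigma^{2}}\right)
\mathrm{d}\mu\right)^{-\beta/(1-\beta)}<\infty.
\label{EqBound}
\end{equation}
\end{theorem}

\begin{proof}
Enlarge $N$ to a Borel null set outside which $f$ is Borel, and put
$\alpha=1-\beta$. Square (\ref{EqShift}), use
$(a+b)^{2}\le a^{2}/\alpha+b^{2}/\beta$, and multiply by
$\alpha\beta^{2}/(2c^{2}\sigma^{2})$. For $x,x-h\notin N$ this gives
\[
\alpha\cdot\frac{\beta^{2}f(x)^{2}}{2c^{2}\sigma^{2}}
-\beta\cdot\frac{\beta f(x-h)^{2}}{2\sigma^{2}}
\le\frac{\alpha\beta}{2}|h|_{H}^{2}.
\]
So for each $k>0$ the functions
\[
U=\min\left\{k,\exp\left(\frac{\beta^{2}f^{2}}{2c^{2}\sigma^{2}}\right)\right\},
\qquad V=\exp\left(-\frac{\beta f^{2}}{2\sigma^{2}}\right),
\]
both redefined as $0$ on $N$, satisfy (\ref{EqPair}) for all $x$ and $h$.
Since $V>0$ outside $N$, Theorem \ref{ThPair} yields
$\int U\,\mathrm{d}\mu\le(\int V\,\mathrm{d}\mu)^{-\beta/\alpha}<\infty$.
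Letting $k\to\infty$ proves (\ref{EqBound}), and $\beta$ may be taken
arbitrarily close to $1$.
\end{proof}

\begin{remark}
\label{RemNull}The proof uses (\ref{EqShift}) only when both $x$ and $x-h$
lie outside $N$. The range of $\eta$ cannot be enlarged in general, as
$f=|\cdot|$ with $c=1$ shows.
\end{remark}

\begin{remark}
The ingredients are classical. Lemma \ref{LemLine} is a special case of the
Pr\'ekopa--Leindler inequality on the line, and the use of level sets goes
back to Henstock and Macbeath \cite{HM}; see also \cite{Gardner}. The closest
earlier work is that of Maurey \cite{Maurey}. On $\mathbb{R}^{n}$ and with
$\alpha=\beta=1/2$, Theorem \ref{ThPair} is his Gaussian property $(\tau)$,
and our induction step is the tensorization used there and in the usual proof
of the Pr\'ekopa--Leindler inequality. Unequal weights, which give the sharp
exponent, appear in Bobkov and Ledoux \cite{BL}. Pr\'ekopa--Leindler
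inequalities on Wiener space are due to Feyel and \"Ust\"unel \cite{FU}. We
therefore claim no novelty for the statement of Theorem \ref{ThPair}. The
simplification lies in inserting $f$ itself on both sides of (\ref{EqPair}),
and in reading the induction as a backward martingale on $E$, so that no
finite-dimensional inequality has to be lifted afterwards.
\end{remark}

\begin{remark}
The later versions of Theorem \ref{ThFernique} in \cite[Theorem 17]{DOR} and
\cite[Theorem 11.7]{FH} also rest on Borell's inequality. Riedel
\cite{Riedel} uses Talagrand's transportation inequality \cite{Talagrand}
instead, after extending it to infinite dimensions. The shortest other route
known to us applies concentration for $H$-Lipschitz functions
\cite[Section 4.5]{Bogachev} to the $H$-distance from a compact subset of
$\{|f|\le M\}$. For smooth functions on $\mathbb{R}^{n}$, sharp concentration
has brief proofs by the Ornstein--Uhlenbeck semigroup \cite{Ledoux} or by a
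covariance identity \cite{BGH,Houdre}. Written out in full, however, that
route has to establish the interpolation formula, smooth the Lipschitz
function, approximate it in finite dimensions, check that the distance is
measurable, and control its mean. None of these steps occurs above. There is
no distance function or Minkowski sum whose measurability could be in doubt,
and the role of the mean is played by the obvious fact that
$\int V\,\mathrm{d}\mu>0$.
\end{remark}

\section{Applications}

Every use of the generalized Fernique theorem in \cite[Section 2]{FO} can now
be made without isoperimetry. We add two short illustrations, neither of
which is needed for the proof above.

\subsection{Tail estimates}

In \cite{DOR,FH} the term $|f(x-h)|$ in (\ref{EqShift}) is replaced by a
second functional, which need only be finite with positive probability.
Taking for $A$ a sublevel set of that functional, one obtains a Gaussian tail
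in this setting too.

\begin{proposition}
Let $f$ be a Borel function, $N$ a Borel null set, and $A$ a Borel set with
$\mu(A)=e^{-r_{0}^{2}/2}$, where $0\le r_{0}<\infty$. Suppose that, for some
$M,L>0$, we have $|f(x)|\le M+L|h|_{H}$ whenever $x\notin N$, $h\in H$ and
$x-h\in A$. Then
\[
\mu\{|f|>M+Lr\}\le e^{-(r-r_{0})^{2}/2}\quad\text{for all }r>r_{0}.
\]
\end{proposition}

\begin{proof}
Let $D=\{|f|>M+Lr\}\setminus N$. If $x\in D$ and $x-h\in A$, then
$|h|_{H}>r$. Thus $U=e^{\beta r^{2}/2}\mathbf{1}_{D}$ and $V=\mathbf{1}_{A}$
satisfy (\ref{EqPair}), and Theorem \ref{ThPair} gives
\[
\mu(D)\le\exp\left(-\frac{\beta}{2}\left(r^{2}-\frac{r_{0}^{2}}{\alpha}\right)\right).
\]
Choose $\alpha=r_{0}/r$, or let $\alpha\to0$ if $r_{0}=0$.
\end{proof}

\begin{remark}
This is the bound which the transportation method also gives
\cite{Talagrand}. Borell's inequality gives a finer one with the same leading
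term $-r^{2}/2$ in the exponent. Our argument does not recover that
refinement, which Theorem \ref{ThFernique} does not require.
\end{remark}

\subsection{The Brownian rough path}

Let $\mu$ be Wiener measure on $E=C_{0}([0,1],\mathbb{R}^{d})$, so that
$\sigma=1$. We use Euclidean norms on $\mathbb{R}^{d}$ and
$\mathbb{R}^{d}\otimes\mathbb{R}^{d}$, write $x_{s,t}=x_{t}-x_{s}$, and
denote by $\mathbf{B}_{s,t}^{2}(x)$ the iterated Stratonovich integral of $x$
over $[s,t]$. For $p>2$ the homogeneous H\"older norm of the Brownian rough
path is
\[
f(x)=\sup_{0\le s<t\le1}
\frac{\max\{|x_{s,t}|,|\mathbf{B}_{s,t}^{2}(x)|^{1/2}\}}{(t-s)^{1/p}}.
\]
We take from rough path theory (see \cite[Chapters 3 and 11]{FH}) that there
is a null set $N$ such that, for $x\notin N$, we have $f(x)<\infty$ and, for
all $h\in H$ and $s<t$,
\begin{equation}
\mathbf{B}_{s,t}^{2}(x+h)=\mathbf{B}_{s,t}^{2}(x)
+\int_{s}^{t}x_{s,r}\otimes\mathrm{d}h_{r}
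+\int_{s}^{t}\mathrm{d}h_{r}\otimes x_{r,t}
+\int_{s}^{t}h_{s,r}\otimes\mathrm{d}h_{r}.
\label{EqTranslate}
\end{equation}

\begin{proposition}
The integral $\int\exp(\eta f^{2})\,\mathrm{d}\mu$ is finite if and only if
$\eta<1/2$.
\end{proposition}

\begin{proof}
The total variation of $h$ on $[s,t]$ is at most
$(t-s)^{1/2}|h|_{H}\le(t-s)^{1/p}|h|_{H}$. For $x\notin N$ it follows that
$|(x+h)_{s,t}|\le(t-s)^{1/p}(f(x)+|h|_{H})$ and, by (\ref{EqTranslate}),
\[
|\mathbf{B}_{s,t}^{2}(x+h)|
\le(t-s)^{2/p}\left(f(x)^{2}+2f(x)|h|_{H}+|h|_{H}^{2}\right).
\]
Hence $f(x+h)\le f(x)+|h|_{H}$. By Remark \ref{RemNull}, Theorem
\ref{ThFernique} applies with $c=1$. Conversely $f(x)\ge|x_{1}|$, so the
integral diverges for $\eta\ge1/2$.
\end{proof}

\begin{remark}
The range stated in \cite[Section 2.1]{FO} is $\eta<1/(1+\sqrt{2})$. The gain
comes only from collecting the bounds for the terms of (\ref{EqTranslate})
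into a perfect square, and does not depend on how Theorem \ref{ThFernique} is
proved.
\end{remark}

\end{document}
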